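\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,times}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathcal L}
\newcommand{\FF}{\mathcal F}
\newcommand{\OO}{\mathcal O}
\newcommand{\bu}{\mathbf u}
\newcommand{\bw}{\mathbf w}
\newcommand{\bx}{\mathbf x}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title{Solitary wave solutions of the rotating shallow water system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study travelling waves of the two-dimensional shallow water equations
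with a constant Coriolis parameter. Translating vortex dipoles, called
modons, are known explicitly in the quasi-geostrophic approximation, and
for the full system they were computed numerically in \cite{Kizner}.
We prove that the full system has a smooth localised travelling wave of
speed $c$ if and only if $|c|$ is less than the speed of long gravity
waves. The moving waves we construct are exponentially decaying dipoles.
The proof starts from a symmetric vortex pair, found by a variational
method and concentration-compactness. Rotation destroys the symmetry, and
the pair is not known to be nondegenerate. We overcome this by showing
that, if the Bernoulli function of the pair is nowhere smooth on a band
of closed streamlines, then adjusting that function removes every
obstruction to perturbing the pair.
\end{abstract}

\section{Introduction}

\subsection{Motivation and background}

The rotating shallow water system on the plane reads
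\begin{align}
\eta_t+\dv(h\bu)&=0,\label{rsw1}\\
\bu_t+\bu\cdot\nabla\bu+f\bu^\perp+\nabla\eta&=0.\label{rsw2}
\end{align}
Here $h=1+\eta>0$ is the depth, $\bu=(u_1,u_2)$ is the velocity,
$\bu^\perp=(-u_2,u_1)$, and the constant $f$ is the Coriolis parameter.
Gravity and the undisturbed depth are normalised to one, so long gravity
waves have unit speed. By a solitary wave of speed $c$ we mean a nonzero
solution of the form
\begin{equation}\label{ansatz}
(\eta,\bu)=(\eta,\bu)(x-ct,y),\qquad
(\eta,\bu)\in H^k(\R^2)\ \text{ for all }k.
\end{equation}
We write $\bx=(x,y)$ and $\zeta=\partial_xu_2-\partial_yu_1$. The
potential vorticity $(\zeta+f)/h$ is transported by the flow, and we call
its deviation from $f$ the anomaly.

A solitary wave whose anomaly forms a dipole is called a modon. Explicit
modons were found by Stern \cite{Stern} and by Larichev and Reznik
\cite{LR} in the quasi-geostrophic approximation, which filters out
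gravity waves. They serve as models of ocean eddies and atmospheric
blocking, and can be produced in the laboratory \cite{FSW}. For rigorous
results in that approximation see \cite{LQZ}, and for vortex pairs in an
incompressible fluid see \cite{Norbury,Burton}.

Whether modons survive in \eqref{rsw1}--\eqref{rsw2}, where vortices are
coupled to gravity waves, has been investigated numerically. Kizner,
Reznik, Fridman, Khvoles and McWilliams \cite{Kizner} computed steadily
translating modons with unequal cyclonic and anticyclonic parts.
Long-lived ageostrophic dipoles also emerge in time-dependent simulations
\cite{RGZ,LZ}. For $f=0$ the system is a case of the compressible Euler
equations, whose vortex pairs were studied asymptotically and numerically
by Moore and Pullin \cite{MP}. We know of no proof that
\eqref{rsw1}--\eqref{rsw2} with $f\ne0$ has a solitary wave of any
nonzero speed. In this paper we determine exactly which speeds occur.

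Variational constructions of vortex pairs usually treat one vortex in a
half-plane and then reflect it. This is impossible for $f\neq0$, since
reflection changes the sign of $f$. One may try instead to perturb a
symmetric pair. General perturbation theorems for steady flows, such as
those in \cite{CS,CDG}, assume nondegeneracy or stability, and a
variational solution in a half-plane comes with no such information about
perturbations that break the symmetry. Our argument requires neither
assumption. It uses the freedom to choose the Bernoulli function
separately on different families of streamlines. For a different use of
that freedom, which includes a degenerate cellular flow, see \cite{EH}.

\subsection{The variational problem}

Let $0<c<1$ and $b_0=1+c^2/2$. For a wave of the form \eqref{ansatz} put
$\bw=\bu-ce_1$. Equation \eqref{rsw1} holds if
$h\bw=\nabla^\perp\psi=(-\psi_y,\psi_x)$. Then
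$\zeta=\dv(\nabla\psi/h)$, and the left-hand side of \eqref{rsw2} is
\begin{equation}\label{crocco}
\bw\cdot\nabla\bw+f\bu^\perp+\nabla h
=\nabla\Big(\frac{|\nabla\psi|^2}{2h^2}+h+fcy\Big)
-\frac{\zeta+f}{h}\nabla\psi .
\end{equation}
We eliminate the depth through Bernoulli's law, as is customary in gas
dynamics (see \cite{XX}). For $p\in\R^2$ with $|p|^2<(2b/3)^3$, let
$h(p,b)$ be the root in $(2b/3,b]$ of
\[
\frac{|p|^2}{2h^2}+h=b .
\]
Such pairs $(p,b)$ are called subcritical; for them $|p|^2/h^2<h$.
By \eqref{crocco} we obtain a travelling wave if
$\psi=cy+\phi+\mathrm{const}$ satisfies
\begin{equation}\label{main-eq}
\dv\Big(\frac{\nabla\psi}{h}\Big)=f(h-1)-hF'(\psi),\qquad
h=h\big(\nabla\psi,\,b_0+f\phi-F(\psi)\big).
\end{equation}
The function $F$ is at our disposal, and the anomaly equals $-F'(\psi)$.
It is enough that \eqref{main-eq} holds locally, with different functions
$F$ in different regions. Define
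\[
\LL(p,b)=\frac{|p|^2}{2h}+hb-\frac{h^2}{2},\qquad h=h(p,b).
\]
Then $\LL_p=p/h$ and $\LL_b=h$, so \eqref{main-eq} is the
Euler--Lagrange equation of
\begin{equation}\label{functional}
\int \LL\big(\nabla\psi,b_0+f\phi-F(\psi)\big)
-\LL(ce_2,b_0)-c\phi_y-f\phi\ \dd\bx .
\end{equation}

\begin{definition}[Admissible profiles and vortex pairs]\label{adm}
A non-increasing function $F\in C^5(\R)$ is an admissible profile if
\begin{enumerate}
\item $F=0$ on $[-1,\infty)$ and $F=\lambda$ on $(-\infty,-2]$, where
$c^2/2<\lambda<b_0/3$;
\item $F$ is not of class $C^\infty$ on any open subinterval of $(-2,-1)$.
\end{enumerate}
A vortex pair is a function $\psi\in C^5(\R^2)$, odd in $y$, with the
following properties. In $\R^2_+=\{y>0\}$ it solves \eqref{main-eq} with
$f=0$ and an admissible profile, and it is subcritical up to the
boundary. Its derivatives of orders $1$ to $5$ are bounded and
$\nabla\psi-ce_2\in H^2(\R^2)$. The set $\{y>0,\ \psi\le0\}$ is bounded
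and contains a point where $\psi<-1$.
\end{definition}

For an example of a profile, take $F'=-\chi(2+\omega)$. Here $\chi$ is a
suitably normalised smooth function, positive on $(-2,-1)$ and zero
elsewhere, and $\omega\in C^4$ satisfies $|\omega|\le1$ and has a nowhere
differentiable fourth derivative.

A \emph{band} of a vortex pair is an annular open set
$\OO=\bigcup_{z\in I}\Gamma_z\subset\R^2_+$ on which $\nabla\psi\ne0$,
where $I\subset(-2,-1)$ is an open interval and each $\Gamma_z$ is a
simple closed curve in $\{\psi=z\}$. Bands exist by Sard's theorem. A
particle travels around $\Gamma_z$ in the time
\[
\Theta(z)=\oint_{\Gamma_z}\frac{\mathrm ds}{|\bw|}.
\]

Our main result is the following.

\begin{theorem}\label{main-1}
Let $f\neq0$. System \eqref{rsw1}--\eqref{rsw2} has a solitary wave of
speed $c$ if and only if $|c|<1$. For $0<|c|<1$ the wave can be chosen so
that
\begin{enumerate}
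\item $\eta$, $\bu$ and all their derivatives decay exponentially;
\item the flow is subcritical, that is, $|\bu-ce_1|^2<h$ everywhere;
\item the anomaly has compact support and takes both signs.
\end{enumerate}
\end{theorem}

The second theorem takes the place of nondegeneracy in the construction.

\begin{theorem}\label{main-2}
Let $\psi$ be a vortex pair with a band $\OO$. Let $v$ satisfy
$\nabla v\in L^2(\R^2)$ and solve the equation linearised at $\psi$ in
the whole plane. If $\psi$ is symmetric about a vertical line, assume
that $v$ is symmetric about it too. If the first variation of $\Theta(z)$
in the direction $v$ vanishes for all $z\in I$, then $v$ is a linear
combination of $\psi_x$ and $\psi_y$.
\end{theorem}

Here the equation in the lower half-plane is the reflected one, with
$F(z)$ replaced by $F(-z)$. No parity in $y$ is required of $v$.

Let us outline the proofs. Rotation of the plane by $\pi$ changes the
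sign of $c$, and reflection in $y$ changes the sign of $f$. A common
dilation of space and time changes the size of $f$ and keeps $c$. For
existence at a given $c\in(0,1)$ it therefore suffices to treat one small
$f>0$.

In Section \ref{s-pair} we find a vortex pair by the mountain pass
method, with Struwe's monotonicity trick \cite{AS,Jeanjean} and the
exclusion of vanishing in the sense of Lions \cite{Lions}. The lower
bound on $\lambda$ in Definition \ref{adm} gives the mountain pass
geometry, and the upper bound makes the solution subcritical. The two
bounds are compatible exactly when $c<1$.

Theorem \ref{main-2} is proved in Section \ref{s-rigid}, where the second
condition on $F$ is essential. Integrals over streamlines are one
derivative smoother in $z$ than $F$ is. An identity which couples them to
$F(z)$ therefore splits into infinitely many identities, and these
determine the streamline up to a rigid motion.

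In Section \ref{s-rot} we switch on the rotation and at the same time
replace $F$ by a smooth function. Section \ref{s-non} excludes
$|c|\ge1$. In the original variables the vortex cores of our waves are
small compared with the deformation radius $1/|f|$. We make no claim
about waves with a prescribed size or profile, or about stability.

We write $A\lesssim B$ for $A\le CB$ with a constant $C$, and $A\simeq B$
when the inequality holds in both directions.

\section{Technical results}

Fix $c\in(0,1)$ and numbers $c^2/2<\lambda_1<\lambda_2<b_0/3$. Put
$b_1=b_0-\lambda_2$ and choose $h_*$ such that
\[
\tfrac23b_0<h_*<b_1<1 .
\]
Following an idea of Shiffman \cite{Shiffman}, we modify the problem so
that it is always elliptic. Let $k$ be smooth on $(h_*/2,\infty)$ with
$k'<0$, with $k(h)=h^2(b_0-h)$ for $h\ge h_*$, and with
$k(h)-(h-h_*/2)^{-1}$ constant near $h_*/2$. Set
$i(h)=b_0-k(h)/h^2$, so that $i(h)=h$ for $h\ge h_*$.

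\begin{lemma}\label{l-L}
For $p\in\R^2$ and $b\in[b_1,b_0]$ the equation $|p|^2/(2h^2)+i(h)=b$
has a unique root $h(p,b)\in(h_*/2,b]$. The function
\[
\LL(p,b)=\frac{|p|^2}{2h}+hb-\frac12-\int_1^h i(r)\dd r,\qquad h=h(p,b),
\]
is smooth, $\LL_p=p/h$, $\LL_b=h$, and its Hessian is the quadratic form
\begin{equation}\label{hessian}
(\xi,\beta)\mapsto\frac{|\xi|^2}{h}
+\frac1d\Big(\beta-\frac{p\cdot\xi}{h^2}\Big)^2,
\qquad d=i'(h)-\frac{|p|^2}{h^3}\gtrsim1+|p|^2 .
\end{equation}
In particular, the second derivatives of $\LL$ are bounded and
$\LL_{pp}$ is uniformly positive definite.
\end{lemma}
\begin{proof}
The equation reads $|p|^2/2=k(h)-(b_0-b)h^2$. On $(h_*/2,b]$ the
right-hand side has a negative derivative and decreases from $+\infty$
to $0$. We have $d=-k'(h)/h^2+2(b_0-b)/h>0$, and $-k'(h)\simeq|p|^4$ for
large $p$. Finally, the derivative of $h$ in the direction $(\xi,\beta)$
is $(\beta-p\cdot\xi/h^2)/d$, which gives \eqref{hessian}.
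\end{proof}

The modified functions $h$ and $\LL$ agree with the original ones where
$h\ge h_*$. Formula \eqref{hessian}, with $i'=1$, also shows that the
Hessian of the original $\LL$ is positive definite at each subcritical
point.

Let $X$ be the completion of $C_c^\infty(\R^2_+)$ in the norm
$\norm\phi=\norm{\nabla\phi}_{L^2}$. For $\phi\in X$ put
$\Omega_\phi=\{y>0,\ cy+\phi<-1\}$.

\begin{lemma}\label{l-hardy}
For $\phi\in X$ we have $\norm{\phi/y}_{L^2}\lesssim\norm\phi$ and
\[
\int_{\Omega_\phi}(1+y)^4\dd\bx\lesssim
\int_{\R^2_+}\frac{\phi^6}{y^2}\dd\bx\lesssim\norm\phi^6 .
\]
\end{lemma}
\begin{proof}
The first assertion is Hardy's inequality. The next follows from
$|\phi|\ge c(1+y)$ on $\Omega_\phi$. For the last, sum the Sobolev
inequalities
$\int_Q\phi^6/y^2\lesssim(\int_Q|\nabla\phi|^2+\phi^2/y^2)^3$
over the Whitney squares $Q$ of $\R^2_+$.
\end{proof}

We shall use unique continuation in the following form.

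\begin{lemma}\label{l-uc}
Let $w\in C^2$ solve a homogeneous linear elliptic equation of second
order in a connected open set. Assume that the leading coefficients are
locally Lipschitz and the others are locally bounded. If $w$ and
$\nabla w$ vanish on a $C^2$ arc, then $w=0$.
\end{lemma}
\begin{proof}
Near a point of the arc, replace $w$ by zero on either side. This gives
an $H^2$ solution that vanishes on an open set. Such solutions vanish
identically by \cite{AKS}. Hence $w=0$ near the point and, by the same
theorem, everywhere.
\end{proof}

\section{Existence of vortex pairs}\label{s-pair}

In this section $f=0$, and $h$, $\LL$ are the functions of Lemma
\ref{l-L}. Fix $F_1$ such that $\lambda F_1$ is admissible, with height
$\lambda$, for $\lambda\in[\lambda_1,\lambda_2]$. For $\phi\in X$ and
$\psi=cy+\phi$ we write \eqref{functional} as
$J_\lambda=\mathcal E-\mathcal G_\lambda$, where
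\begin{gather*}
\mathcal E(\phi)=\int_{\R^2_+}\LL(\nabla\psi,b_0)-\LL(ce_2,b_0)-c\phi_y\dd\bx,
\qquad
\mathcal G_\lambda(\phi)=\int_{\R^2_+}g_\lambda(\nabla\psi,\psi)\dd\bx,\\
g_\lambda(p,z)=\LL(p,b_0)-\LL(p,b_0-\lambda F_1(z)).
\end{gather*}
Since $\LL_p(ce_2,b_0)=ce_2$, Lemma \ref{l-L} shows that
$\mathcal E\in C^1(X)$ and
\begin{equation}\label{E-est}
\mathcal E(\phi)\simeq\mathcal E'(\phi)\phi\simeq\norm\phi^2,\qquad
g_\lambda\simeq\partial_\lambda g_\lambda\simeq F_1(z).
\end{equation}
The derivatives $\partial_pg_\lambda$, $\partial_zg_\lambda$ are bounded
and vanish for $z\ge-1$. Hence $\partial_pg_\lambda$ and
$y\,\partial_zg_\lambda$, evaluated at $(\nabla\psi,\psi)$, are dominated
by a multiple of $|\phi|^3/y$. The latter depends continuously on $\phi$
in $L^2$. By dominated convergence and Lemma \ref{l-hardy},
$\mathcal G_\lambda\in C^1(X)$ and
\begin{equation}\label{G-est}
0\le\mathcal G_\lambda(\phi)\lesssim\norm\phi^6,\qquad
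\norm{\mathcal G_\lambda'(\phi)}_{X^*}^2
\lesssim\int_{\Omega_\phi}(1+y)^2\dd\bx
\lesssim|\Omega_\phi|^{1/2}\norm\phi^3 .
\end{equation}

\begin{lemma}\label{l-neg}
There is $\phi_*\in X$ such that $J_\lambda(\phi_*)<0$ for all
$\lambda\in[\lambda_1,\lambda_2]$.
\end{lemma}
\begin{proof}
It suffices to take $\lambda=\lambda_1$. Fix
$0\le\theta\in C_c^\infty(\R^2)$ with $\theta(0)>0$, and let
$\phi_0=-\min(cy,\delta\theta)$. The set $E=\{0<cy<\delta\theta\}$ has
area $\gtrsim\delta$. On it $cy+\phi_0=0$, while
$\nabla\phi_0=O(\delta)$ almost everywhere else. As $\LL(0,b)=b^2/2$ and
$\LL(ce_2,b_0)=c^2+1/2$, we find
\[
\mathcal E(\phi_0)=\frac{b_0^2-1}{2}|E|+O(\delta^2),\qquad
g_\lambda(0,-2)=\frac{b_0^2-(b_0-\lambda)^2}{2}>\frac{b_0^2-1}{2}.
\]
We can thus fix $\delta$ and an open set $E'\Subset E$ with
$\mathcal E(\phi_0)<g_\lambda(0,-2)|E'|$. Let
$\chi\in C_c^\infty(\R^2_+)$ equal $1$ on $E'$, and put
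$\phi_*=R\phi_0(\cdot/R)-2\chi(\cdot/R)$. Then $cy+\phi_*=-2$ on $RE'$,
so for large $R$
\[
R^{-2}J_\lambda(\phi_*)\le
\mathcal E(\phi_0-2\chi/R)-g_\lambda(0,-2)|E'|<0 .\qedhere
\]
\end{proof}

\begin{proposition}\label{p-crit}
For almost every $\lambda\in(\lambda_1,\lambda_2)$ the functional
$J_\lambda$ has a nonzero critical point.
\end{proposition}
\begin{proof}
Let $m(\lambda)$ be the infimum of $\max J_\lambda$ over paths from $0$
to $\phi_*$. By \eqref{E-est}, \eqref{G-est} and Lemma \ref{l-neg} it is
positive and non-increasing. Take a point $\lambda$ where $m$ is
differentiable, and let $\varepsilon\downarrow0$. Choose paths on which
$J_\lambda\le J_{\lambda-\varepsilon}\le m(\lambda-\varepsilon)+\varepsilon$.
At the points of these paths where $J_\lambda\ge m(\lambda)-\varepsilon$
we have
\[
\varepsilon\int F_1(\psi)\dd\bx\lesssim
J_{\lambda-\varepsilon}-J_\lambda
\le m(\lambda-\varepsilon)-m(\lambda)+2\varepsilon\lesssim\varepsilon .
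\]
So $\mathcal G_\lambda$ and $\mathcal E$ are bounded there, and all these
points lie in a fixed ball. As in \cite{Jeanjean}, there is then a
bounded sequence $\phi_n$ with $J_\lambda(\phi_n)\to m(\lambda)$ and
$J_\lambda'(\phi_n)\to0$. Otherwise the deformation lemma, applied in a
larger ball, would push the paths below $m(\lambda)$.

Suppose that every sequence of horizontal translates of $\phi_n$ tends
weakly to zero. With $Q_j=(j,j+1)\times(0,R)$, Rellich's theorem gives
\[
\int_{0<y<R}\phi_n^4\dd\bx\le C_R\sup_j\norm{\phi_n}_{L^4(Q_j)}^2
\sum_j\norm{\phi_n}^2_{H^1(Q_j)}\to0 .
\]
Also $|\Omega_{\phi_n}\cap\{y>R\}|\lesssim R^{-4}$ by Lemma
\ref{l-hardy}. Hence $|\Omega_{\phi_n}|\to0$. Now \eqref{G-est} and
\eqref{E-est} imply $\phi_n\to0$ in $X$, which contradicts
$m(\lambda)>0$. After translating and passing to a subsequence we may
therefore assume that $\phi_n\rightharpoonup\phi\neq0$.

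Let $\psi_n=cy+\phi_n$ and $b^{(n)}=b_0-\lambda F_1(\psi_n)$. Both
converge in $L^2_{\rm loc}$. Testing $J_\lambda'(\phi_n)$ with
$\chi(\phi_n-\phi)$, where $0\le\chi\in C_c^\infty(\R^2_+)$, we get
\[
\int\chi\big(\LL_p(\nabla\psi_n,b^{(n)})-\LL_p(\nabla\psi,b^{(n)})\big)
\cdot\nabla(\phi_n-\phi)\dd\bx\to0 .
\]
By uniform convexity $\nabla\phi_n\to\nabla\phi$ in $L^2_{\rm loc}$, and
so $J_\lambda'(\phi)=0$.
\end{proof}

Next we remove the modification of $\LL$. The lower bound for the depth
used here is a gradient bound of Modica's type \cite{Modica}.

\begin{proposition}\label{p-pair}
For every $c\in(0,1)$ there exists a vortex pair.
\end{proposition}
\begin{proof}
Let $\phi$ be given by Proposition \ref{p-crit} and let $F=\lambda F_1$.
By \eqref{E-est} and \eqref{G-est}, $|\Omega_\phi|>0$. Extend $\phi$
oddly in $y$, and put $b=b_0-F(\psi\sgn y)$ and
$\gamma=-F'(\psi\sgn y)\sgn y$. Then, weakly in $\R^2$,
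\[
\dv\LL_p(\nabla\psi,b)=h\gamma,\qquad\nabla b=\gamma\nabla\psi ,
\]
and $h$, $\gamma$ are bounded. Difference quotients give
$\psi\in H^2_{\rm loc}$, and $w=\partial_j\psi$ satisfies
\[
\dv(\LL_{pp}\nabla w+\gamma\LL_{pb}w)=\partial_j(h\gamma).
\]
By the De Giorgi--Nash estimate \cite[Theorem 8.24]{GT}, $\nabla\psi$ is
bounded and uniformly H\"older continuous. Since $\nabla\phi\in L^2$, it
follows that $\nabla\psi\to ce_2$ at infinity. Together with
$\psi(x,0)=0$, this shows that $\{y>0,\ \psi\le0\}$ is bounded and that
$\gamma$ has compact support away from the axis. Schauder estimates give
$\psi\in C^5$ with bounded derivatives. Outside a compact set
$\partial_j\phi$ solves $\dv(\LL_{pp}\nabla\partial_j\phi)=0$. Summing
interior estimates over unit discs gives $\nabla\phi\in H^2$.

It remains to prove that $h\ge b_1$. As in \eqref{crocco}, the field
$\bw=\nabla^\perp\psi/h$ satisfies $\bw\cdot\nabla\bw+\nabla i(h)=0$.
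Where $\bw\neq0$, write locally $\bw=q\tau$ with $q>0$ and
$\tau=(\cos\vartheta,\sin\vartheta)$. The momentum and mass equations
become
\[
q\,\partial_\tau q=-i'\partial_\tau h,\qquad
q^2\partial_\tau\vartheta=-i'\partial_{\tau^\perp}h,\qquad
\partial_\tau(hq)+hq\,\partial_{\tau^\perp}\vartheta=0 .
\]
With $d=i'-q^2/h>0$ they give
\[
q^{-2}\big(d\,\tau\otimes\tau+i'\,\tau^\perp\otimes\tau^\perp\big)\nabla h
=-\nabla^\perp\vartheta .
\]
The right-hand side is divergence free. So $h$ obeys the strong minimum
principle away from stagnation points. At a stagnation point
$h=b\ge b_1$, and $h\to1$ at infinity. If $\inf h<b_1$, the set of
minimum points would thus be nonempty, compact and open, which is
impossible. Hence $h\ge b_1>h_*>2b/3$, and $\psi$ is a subcritical
solution of the original equation.
\end{proof}

From now on $h$ and $\LL$ are the original functions. We close the
section by describing the possible symmetries of a pair.

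\begin{lemma}\label{l-sym}
Let $\psi$ be a vortex pair and let $R\neq\mathrm{id}$ be an isometry of
the plane. Suppose that $\psi$ and $\psi\circ R$ have the same Cauchy
data on a $C^2$ arc in $\R^2_+\cap R^{-1}\R^2_+$. Then $R$ is a
reflection in a vertical line and $\psi\circ R=\psi$. There is at most
one such $R$.
\end{lemma}
\begin{proof}
The set $\R^2_+\cap R^{-1}\R^2_+$ is convex and unbounded, and both
functions solve the same equation there. They coincide by Lemma
\ref{l-uc}, applied to their difference. Since $\nabla\psi\to ce_2$ at
infinity, $R(x,y)=(\pm x+x_0,y+y_0)$. Since $\psi(x,y)\to cy$ as
$|x|\to\infty$, we have $y_0=0$. The nonempty bounded set
$\{y>0,\ \psi\le0\}$ is not invariant under a nonzero translation. This
excludes both a translation and two different reflections.
\end{proof}

\section{Rigidity of streamlines}\label{s-rigid}

Let $\psi$, $\OO$ and $v$ be as in Theorem \ref{main-2}. By Schauder
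theory $v\in C^4$. Put $B(z)=b_0-F(z)$, so that
$|\bw|^2=2(B(z)-h)$ on $\Gamma_z$. We shrink $I$ so that
$\bar h:=\sup_\OO h<\inf_IB$. For $\beta>\bar h$ set
\[
V_\beta(h)=\frac1{h\sqrt{2(\beta-h)}},\qquad
A_\beta(h)=\frac{\sqrt{2(\beta-h)}}{h}.
\]
We omit the index when $\beta=B(z)$, so that $V=1/|\nabla\psi|$.

Let $\nu=V\nabla\psi$, $\tau=\nu^\perp$ and $\kappa=\dv\nu$, and let $s$
be arclength in the direction $\tau$. As $z$ increases, $\Gamma_z$ moves
with normal velocity $V$. With $\mathcal D=V\partial_\nu$, the usual
formulas for a moving curve are
\begin{equation}\label{kinematic}
\mathcal D(\mathrm ds)=V\kappa\dd s,\qquad
\mathcal D\kappa=-V_{ss}-\kappa^2V,\qquad
\mathcal D(h_s)=(\mathcal Dh)_s-V\kappa h_s .
\end{equation}
They do not use the differential equation in \eqref{main-eq}. By
\eqref{crocco}, that equation is equivalent to the normal momentum
balance $\partial_\nu h=|\bw|^2\kappa$, that is, to
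\begin{equation}\label{dynamic}
\mathcal Dh=A\kappa .
\end{equation}

Shrinking $I$ again, take $C^\infty$ tubular coordinates $(\alpha,r)$,
$\alpha\in\R/\mathbb Z$, near $\overline\OO$ with $\partial_r\psi\ne0$.
Then $\Gamma_z$ is a graph $r=Y(\alpha,z)$. Let
$\dot Y=-v/\partial_r\psi$. The graphs of $Y+t\dot Y$ are the level
curves $\Gamma_z^t$ of a function $\psi^t$ with
$\partial_t\psi^t|_{t=0}=v$. We regard
$h^t=h(\nabla\psi^t,B(\psi^t))$ as a function of $(\alpha,z)$, and denote
$t$-derivatives at $t=0$ by a dot. Since $v$ solves the linearised
equation, $\psi^t$ satisfies \eqref{dynamic} to first order in $t$.

The first part of the next lemma is the known smoothness of streamlines;
compare \cite{CE}.

\begin{lemma}\label{l-reg}
The functions $Y,h,\dot Y,\dot h$ and all their $\alpha$-derivatives are
$C^1$ in $(\alpha,z)$. If $B$ is $C^k$ on an open subinterval of $I$,
they are $C^{k+1}$ over that subinterval.
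\end{lemma}
\begin{proof}
The function $Y$ solves a quasilinear elliptic equation whose
coefficients are smooth functions of $\alpha$, $Y$, $\nabla Y$, $B(z)$
and $B'(z)$, and $\dot Y$ solves its linearisation. Differentiation in
$\alpha$ does not act on $B$. Repeated use of difference quotients and
Schauder estimates therefore gives
$\partial_\alpha^jY,\partial_\alpha^j\dot Y\in C^{2,1/2}_{\rm loc}$ for
all $j$. This proves the first claim.

With $n=\partial_r\bx$, equation \eqref{dynamic} yields
\[
Y_z=\frac{V}{n\cdot\nu},\qquad
h_z=A\kappa+V\,\frac{n\cdot\tau}{n\cdot\nu}\,h_s .
\]
The right-hand sides are smooth functions of
$\alpha,Y,Y_\alpha,Y_{\alpha\alpha},h,h_\alpha$ and $B(z)$. They do not
contain $B'$. The pair $(\dot Y,\dot h)$ solves the linearised system.
Thus, if all $\alpha$-derivatives of the four functions are $C^m$ and
$m\le k$, their $z$-derivatives are $C^m$ too. The second claim follows
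by induction.
\end{proof}

By a density we mean a smooth function $P$ of $h,\kappa,h_s,\kappa_s$ and
$h_{ss}$. We put
\[
\langle P\rangle(z)=\frac{\mathrm d}{\mathrm dt}\Big|_{t=0}
\oint_{\Gamma^t_z}P\dd s
\]
and call $P$ \emph{null} if $\langle P\rangle=0$ on $I$. This quantity is
determined by $\psi$ and $v$, independently of the coordinates. Null
densities form a vector space, closed under $C^1_{\rm loc}$ convergence.

\begin{lemma}\label{l-split}
Let $P_\beta$ be densities that depend holomorphically on $\beta$ for
$\operatorname{Re}\beta>\bar h$ and are jointly smooth. If
$\langle P_{B(z)}\rangle(z)=0$ for all $z\in I$, then $P_\beta$ is null
for every $\beta>\bar h$.
\end{lemma}
\begin{proof}
Set $\Lambda(z,\beta)=\langle P_\beta\rangle(z)$, so that
$\Lambda(z,B(z))=0$. Suppose that $\partial_\beta\Lambda(z,B(z))\ne0$ at
some point, and hence on an open interval. If $B\in C^k$ on this
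interval, then $\Lambda\in C^{k+1}$ by Lemma \ref{l-reg}, and the
implicit function theorem gives $B\in C^{k+1}$. So $B$ is $C^\infty$
there, contrary to Definition \ref{adm}. Therefore
$\partial_\beta\Lambda(z,B(z))=0$ on $I$. We can now repeat the argument
with $\partial_\beta P_\beta$, and so on. All $\beta$-derivatives of
$\Lambda(z,\cdot)$ vanish at $B(z)$, and this function is holomorphic.
\end{proof}

\begin{proposition}\label{p-null}
Every smooth function of $(h,\kappa,h_s^2)$ is null.
\end{proposition}
\begin{proof}
By the hypothesis on $\Theta$ and Lemma \ref{l-split}, the density
$(\beta-h)^{-1/2}$ is null for all $\beta>\bar h$. Expanding at
$\beta=\infty$, we see that all powers of $h$ are null. By polynomial
approximation so are all smooth functions of $h$.

Let $P=G(h,\kappa)h_s^{2j}$. From \eqref{kinematic} and \eqref{dynamic}
we get
$\frac{\mathrm d}{\mathrm dz}\oint P\dd s=\oint\mathcal T_{B(z)}P\dd s$,
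where
\begin{equation}\label{T}
\begin{split}
\mathcal T_\beta P={}&\kappa\big(A_\beta G_h-\kappa V_\beta G_\kappa
+2jA_\beta'G+(1-2j)V_\beta G\big)h_s^{2j}\\
&+2jA_\beta G\,h_s^{2j-1}\kappa_s-G_\kappa h_s^{2j}\,(V_\beta(h))_{ss}.
\end{split}
\end{equation}
For $\psi^t$ the same identity holds to first order in $t$. Hence
$\frac{\mathrm d}{\mathrm dz}\langle P\rangle(z)
=\langle\mathcal T_{B(z)}P\rangle(z)$.
By Lemma \ref{l-split}, if $P$ is null then $\mathcal T_\beta P$ is null
for all $\beta>\bar h$. As $\beta\to\infty$ we have, with all derivatives
in $h$,
\begin{equation}\label{expansion}
\frac{A_\beta}{\sqrt{2\beta}}\to\frac1h,\qquad
\sqrt{2\beta}\,V_\beta=\frac1h+\frac1{2\beta}+\frac{3h}{8\beta^2}
+O(\beta^{-3}).
\end{equation}

First take $j=0$. Divide \eqref{T} by $\sqrt{2\beta}$ and let
$\beta\to\infty$. This shows that if $g(h)\kappa^m$ is null, then so is
$h^{-1}g'(h)\kappa^{m+1}$. By induction on $m$ and approximation, every
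smooth $G(h,\kappa)$ is null.

Now suppose that $Gh_s^{2j}$ is null for some $j\ge0$ and all smooth
$G(h,\kappa)$. Then the first line of \eqref{T} is null, and hence so is
the second. The same limit shows that $jh^{-1}Gh_s^{2j-1}\kappa_s$ is
null. Since $G$ is arbitrary, the first term of the second line is null
by itself. Since $G_\kappa$ is arbitrary too, we conclude that
$Gh_s^{2j}(V_\beta(h))_{ss}$ is null for all $G$ and $\beta$. By
\eqref{expansion}, both
\[
Gh_s^{2j}\Big(\frac1h\Big)_{ss}
=Gh_s^{2j}\Big(\frac{2h_s^2}{h^3}-\frac{h_{ss}}{h^2}\Big)
\qquad\text{and}\qquad Gh_s^{2j}h_{ss}
\]
are null for all $G$. Thus $Gh_s^{2j+2}$ is null for all $G$. Induction
on $j$ and polynomial approximation finish the proof.
\end{proof}

We now use the classical principle that a curve is determined up to
congruence by the relations between its differential invariants (its
signature, in the terminology of \cite{Calabi}).

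\begin{proof}[Proof of Theorem \ref{main-2}]
Suppose that $h$ were constant on each $\Gamma_z$. By \eqref{dynamic},
$\kappa$ would be constant on $\Gamma_z$ as well. Then $\Gamma_z$ would
be a circle with rotation invariant Cauchy data, contrary to Lemma
\ref{l-sym}. So we can fix $z$ such that $h$ is not constant on
$\Gamma_z$.

By Sard's theorem, the range of $h|_{\Gamma_z}$ contains an open interval
$H$ of regular values. Its preimage consists of finitely many arcs, each
parametrised by $h\in H$. On the $l$-th arc write
\[
(\kappa,h_s^2)=(K_l(h),N_l(h)).
\]
After shrinking $H$ finitely many times, any two of the maps $(K_l,N_l)$
either coincide or differ at every point of $H$.

If two of them coincide, the Frenet equations provide an isometry between
the two arcs that respects $h$ and $\nu$. It respects the Cauchy data of
$\psi$, because $\nabla\psi=\nu/V(h)$. By Lemma \ref{l-sym}, the arcs are
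then mirror images in the unique vertical symmetry axis of $\psi$. In
that case $v$ is symmetric, so the two arcs contribute equally to the
first variations below.

Apply Proposition \ref{p-null} to $g(h)\kappa^m\chi(h,\kappa,h_s^2)$ with
$g\in C_c^\infty(H)$ and $m=0,1$. Here $\chi$ is a cut-off which, over
the support of $g$, equals $1$ near the graph of $(K_1,N_1)$ and $0$ near
the graphs different from it. We obtain
\[
\frac{\mathrm d}{\mathrm dt}\Big|_{t=0}
\int_Hg(h)\,\frac{K_1^t(h)^m}{\sqrt{N_1^t(h)}}\dd h=0 ,
\]
and therefore $\dot N_1=\dot K_1=0$ on $H$.

Let $\bx^t(h)$ be the point of the first arc of $\Gamma_z^t$ at which the
depth is $h$. The speed and curvature of this parametrised curve have
zero first variation. Hence $\dot\bx=\Xi(\bx)$ for an infinitesimal rigid
motion $\Xi(\bx)=\Xi_0+\omega\bx^\perp$. The quantities
$\psi^t(\bx^t(h))=z$ and $|\nabla\psi^t|(\bx^t(h))=1/V(h)$ do not depend
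on $t$. Differentiating them, we find on the arc
\[
v+\Xi\cdot\nabla\psi=0,\qquad \nu\cdot(\nabla v+D^2\psi\,\Xi)=0 .
\]
As $D\Xi$ is antisymmetric and $\nabla\psi$ is parallel to $\nu$, the
function $v+\Xi\cdot\nabla\psi$ has zero Cauchy data on the arc. The
equation for $\psi$ is locally invariant under rigid motions, so this
function solves the linearised equation in $\R^2$. It vanishes by Lemma
\ref{l-uc}.

Finally, $\dv(\LL_{pp}\nabla v)=0$ outside a compact set and
$\nabla v\in L^2$. Interior estimates give $\nabla v\to0$ at infinity, so
$v(x,0)=o(|x|)$. On the other hand,
$(\Xi\cdot\nabla\psi)(x,0)=c\omega x+o(|x|)$. Thus $\omega=0$.
\end{proof}

\section{Existence of modons}\label{s-rot}

Fix $c\in(0,1)$, a vortex pair $\psi_0$ with profile $F$, and a band
$\OO$. If $\psi_0$ has a vertical symmetry axis, we move it to $x=0$ and
make the following conventions. All scalar functions in this section are
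even in $x$, and all vector fields have the parity of the gradient of an
even function. The set $\OO$ is replaced by its union with its mirror
image. The indices $k,l$ take only the value $2$. If there is no such
axis, no parity is imposed and $k,l\in\{1,2\}$.

Let $D$ be a disc centred at the origin which contains the closure of
$\{y>0,\ \psi_0\le0\}$. The functions $\partial_k\psi_0$ are linearly
independent on $D$, since there is a closed regular streamline. Choose
$\sigma_k\in C_c^\infty(D)$ with
$\int\sigma_k\,\partial_l\psi_0\dd\bx=\delta_{kl}$. Choose also
$\chi_\pm\in C_c^\infty(D\cap\{\pm y>0\})$ equal to $1$ near
$\{\pm y>0,\ \pm\psi_0\le-1/2\}$, and put
\[
\FF^0(\bx,z)=\chi_+(\bx)F(z)+\chi_-(\bx)F(-z).
\]
Let $h_0$ and $L$ be the depth and the Hessian matrix of $\LL$ at
$(\nabla\psi_0,b_0-\FF^0(\cdot,\psi_0))$. The $3\times3$ matrix $L$ is
uniformly positive definite, and it is bounded together with its
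derivatives up to order two.

Consider the Hilbert space
\[
Z=\{v\in H^1_{\rm loc}(\R^2):\nabla v\in L^2\},\qquad
\norm v_Z^2=\norm{\nabla v}^2_{L^2}+\norm v_{L^2(D)}^2 ,
\]
which contains the constants. With $\FF^0$ evaluated at $z=\psi_0$, the
linearised equation corresponds to the symmetric form
\[
\mathcal Q(v,\varphi)=\int L(\nabla v,-\FF_z^0v)\cdot
(\nabla\varphi,-\FF^0_z\varphi)-h_0\FF^0_{zz}v\varphi\ \dd\bx
\]
on $Z$. It is a coercive form plus a compact one. So its kernel is
finite-dimensional and the Fredholm alternative applies. For
$G\in C_c^\infty(I)$ define $\ell_G\in Z^*$ by
\[
\ell_G(v)=\int_\OO G(\psi_0)\big(\LL_{bp}\cdot\nabla v-\LL_{bb}\FF^0_zv\big)
+h_0G'(\psi_0)v\ \dd\bx .
\]

\begin{lemma}\label{l-controls}
There are $G_1,\dots,G_n\in C_c^\infty(I)$ such that the functionals
$\ell_{G_j}$ and $v\mapsto\int\sigma_kv$ span the dual space of
$\ker\mathcal Q$.
\end{lemma}
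\begin{proof}
The number $\ell_G(v)$ is the first variation of
$\int_\OO hG(\psi)\dd\bx$. By the coarea formula, the integral over one
band equals $\int_IG\Theta\dd z$. Suppose that $v\in\ker\mathcal Q$ is
annihilated by all $\ell_G$. Theorem \ref{main-2} shows that $v$ is a
combination of the $\partial_k\psi_0$. If also $\int\sigma_kv=0$ for all
$k$, then $v=0$. The functionals thus separate the points of a
finite-dimensional space, and finitely many of them suffice.
\end{proof}

Let $\chi_0\in C_c^\infty(\OO)$ equal $1$ near the points of $\OO$ where
$\psi_0$ lies in the support of some $G_j$. Let $\tilde F$ be a
mollification of $F$ that vanishes on $[-3/4,\infty)$. It can be taken as
close to $F$ in $C^5_b$ as we wish. Set
\[
\FF(\bx,z)=\chi_+\tilde F(z)+\chi_-\tilde F(-z)
+\chi_0\sum_{j=1}^na_jG_j(z).
\]
If $\psi$ is uniformly close to $\psi_0$ on $D$, then each cut-off has
zero gradient wherever the factor multiplying it is nonzero. Therefore
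\begin{equation}\label{autonomous}
\nabla\big(\FF(\cdot,\psi)\big)=\FF_z(\cdot,\psi)\nabla\psi .
\end{equation}

The limit $f\to0$ is singular at infinity. To handle it we take
$W=(\nabla\phi,f\phi)$ as the unknown, in the fixed space
$\mathcal H=H^2(\R^2;\R^3)$. Let $\Pi_f$ be the Fourier multiplier whose
symbol is the orthogonal projection onto $\mathbb C(\mathrm i\xi,f)$. For
$f>0$ its range in $L^2$ is $\{(\nabla\varphi,f\varphi):\varphi\in H^1\}$.
For $f=0$ the range is $\{(\nabla\varphi,0):\varphi\in Z\}$. On
$\mathcal H$ we have $\norm{\Pi_f}\le1$, and $\Pi_f\to\Pi_0$ strongly as
$f\to0$ by dominated convergence.

We need two auxiliary operators. Write $W'=(W_1,W_2)$. Let $TW$ be the
function of mean zero on $D$ whose gradient is closest to $W'$ in
$L^2(D)$. By regularity for the Neumann problem, $T$ maps $H^m(D)$ to
$H^{m+1}(D)$. Next fix $\sigma_0\in C_c^\infty(D)$ with $\int\sigma_0=1$.
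For $\rho$ supported in $\overline D$ put
\[
S\rho=\nabla(-\Delta)^{-1}\Big(\rho-\sigma_0\int\rho\dd\bx\Big).
\]
The function in brackets has compact support and mean zero, so $S$ is
bounded from $H^m$ to $H^{m+1}(\R^2)$ for $m\ge0$.

The unknown is $U=(W,a,\mu)$, with $a=(a_0,\dots,a_n)$ and $\mu=(\mu_k)$.
We take it near $U_0=((\nabla\psi_0-ce_2,0),0,0)$. Define successively
\begin{gather*}
\psi=cy+a_0+TW\ \text{ on }D,\qquad p=ce_2+W',\qquad
h=h\big(p,\,b_0+W_3-\FF(\cdot,\psi)\big),\\
\rho=-h\FF_z(\cdot,\psi)-\sum_k\mu_k\sigma_k,\qquad
\mathcal N(U)=\Big(\frac ph-ce_2+S\rho,\ h-1\Big),
\end{gather*}
and finally
\[
\Phi_f(U)=\Big(\Pi_f\mathcal N(U)+(1-\Pi_f)W,\ \int\rho\dd\bx\Big)
\in\mathcal H\times\R .
\]
Recall that $H^2(\R^2)$ is an algebra embedded in $L^\infty$. Hence
$\mathcal N$ and $\int\rho$ are $C^1$ near $U_0$. They and their
derivatives are jointly continuous in $U$ and $\tilde F\in C^5_b$, and
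they do not depend on $f$. For $\tilde F=F$ we have $\Phi_0(U_0)=0$; here
$\int\rho=0$ because $\rho$ is odd in $y$.

\begin{lemma}\label{l-zero}
Let $f>0$, and let $U$ be a zero of $\Phi_f$ in a sufficiently small
neighbourhood of $U_0$, independent of $f$. Then $\mu=0$, and $U$ gives a
travelling wave of \eqref{rsw1}--\eqref{rsw2} with speed $c$ and anomaly
$-\FF_z(\cdot,\psi)$.
\end{lemma}
\begin{proof}
We have $W=\Pi_fW$ and $\Pi_f\mathcal N(U)=0$. So $W=(\nabla\phi,f\phi)$
with $\phi\in H^3$, and $\psi=cy+\phi+\mathrm{const}$ on $D$. We extend
$\psi$ to the plane by this formula. Since $\int\rho=0$,
\begin{equation}\label{weak}
\int\Big(\frac{\nabla\psi}h-ce_2\Big)\cdot\nabla\varphi
+f(h-1)\varphi+\rho\varphi\ \dd\bx=0\qquad\text{for all }\varphi\in H^1 .
\end{equation}
Take $\varphi=\partial_l\phi$. In the last term we may replace
$\partial_l\phi$ by $\partial_l\psi$, again because $\int\rho=0$. Let $E$
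be the integrand in \eqref{functional}, with $\FF$ in place of $F$. It is
quadratic in $W$ at infinity, so $E\in W^{1,1}(\R^2)$. By
\eqref{autonomous},
\[
\partial_lE=\Big(\frac{\nabla\psi}h-ce_2\Big)\cdot\nabla\partial_l\phi
+f(h-1)\partial_l\phi-h\FF_z\,\partial_l\psi .
\]
Thus \eqref{weak} reduces to $\sum_k\mu_k\int\sigma_k\partial_l\psi=0$.
The matrix of this system is close to the identity, so $\mu=0$. Now
\eqref{weak} is equation \eqref{main-eq} with $\FF$ in place of $F$. The
right-hand side of \eqref{crocco} then vanishes by \eqref{autonomous}.
\end{proof}

\begin{lemma}\label{l-inverse}
Let $\tilde F=F$. For small $f\ge0$ the derivatives $\Phi_f'(U_0)$ have
uniformly bounded right inverses.
\end{lemma}
\begin{proof}
We can write $\mathcal N'(U_0)\dot U=L\dot W+\mathcal K\dot U$. The term
$\mathcal K\dot U$ depends only on $\dot a$, $\dot\mu$ and $\dot W|_D$.
Because of the operators $T$ and $S$, it gains one derivative: it is
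bounded from $\dot W\in H^m(D)$ to $H^{m+1}(\R^2)$ for $m=0,1$. In
particular, $\mathcal K$ is compact when $\dot W\in\mathcal H$.

Let $M_f=\Pi_fL+1-\Pi_f$. Since $\Pi_fL\Pi_f$ is uniformly coercive on
the range of $\Pi_f$, the operators $M_f$ have uniformly bounded inverses
on $L^2$. The commutator of $\partial_j$ with $M_f$ is
$\Pi_f(\partial_jL)$, so by difference quotients the same is true on
$H^1$ and $H^2$. It follows that $M_f^{-1}\Pi_f\to M_0^{-1}\Pi_0$
strongly on $\mathcal H$. After applying $M_f^{-1}$ to its first
component, $\Phi_f'(U_0)\dot U$ becomes
\[
\Big(\dot W+M_f^{-1}\Pi_f\mathcal K\dot U,\ \int\dot\rho\dd\bx\Big).
\]
As $\mathcal K$ is compact, this operator converges in norm as $f\to0$.
It therefore suffices to show that $\Phi_0'(U_0)$ is onto.

Let $(R,r)\in\mathcal H\times\R$. Subtracting the image of
$((1-\Pi_0)R,0,0)$, we may assume that $R=\Pi_0R$. We look for
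$\dot W=(\nabla v,0)$ with $v\in Z$, and let $\dot a_0$ be the mean of
$v$ over $D$. The equation $\Phi_0'(U_0)\dot U=(R,r)$ is then equivalent
to
\[
\mathcal Q(v,\varphi)-\sum_{j=1}^n\dot a_j\ell_{G_j}(\varphi)
-\sum_k\dot\mu_k\int\sigma_k\varphi
=\int R\cdot(\nabla\varphi,0)+r\int\sigma_0\varphi
\qquad\text{for all }\varphi\in Z .
\]
The choice $\varphi=1$ gives the scalar component. By Lemma
\ref{l-controls} we can choose $\dot a_j$ and $\dot\mu_k$ so that this
identity holds for $\varphi\in\ker\mathcal Q$. The Fredholm alternative
then provides $v$. Finally, $M_0\dot W=R-\Pi_0\mathcal K\dot U$ gives
first $\dot W\in H^1$ and then $\dot W\in H^2$.
\end{proof}

\begin{proposition}\label{p-exist}
For every sufficiently small $f>0$ there is a solitary wave of speed $c$
with the three properties listed in Theorem \ref{main-1}.
\end{proposition}
\begin{proof}
Let $\mathcal R_f$ be the right inverses from Lemma \ref{l-inverse}.
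Consider the map
\[
\xi\mapsto\xi-\Phi_f(U_0+\mathcal R_f\xi)
\]
on a small closed ball about zero in $\mathcal H\times\R$. If the ball is
small and $\tilde F$ is close to $F$, its derivative has norm at most
$1/2$, uniformly in $f$. Moreover, $\Phi_f(U_0)\to0$ as $f\to0$ and
$\tilde F\to F$. So for a suitable smooth $\tilde F$ and all small $f>0$
the map is a contraction of the ball. Its fixed point gives a travelling
wave by Lemma \ref{l-zero}.

We have $\phi\in H^3\subset C_b^{1,1/2}$, and the equation is uniformly
elliptic with smooth coefficients. Hence $\phi$ is smooth and all its
derivatives are bounded. For large $|\bx|$ the equation reads
\[
\dv\LL_p(ce_2+\nabla\phi,b_0+f\phi)
=f\big(\LL_b(ce_2+\nabla\phi,b_0+f\phi)-\LL_b(ce_2,b_0)\big).
\]
By the mean value theorem it has the form
$\LL_{pp}:D^2\phi+\mathbf e\cdot\nabla\phi-f^2e_0\phi=0$. Here
$\mathbf e$ is bounded, and $e_0\gtrsim1$ is an average of $\LL_{bb}$.
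For small $\delta>0$ the function $\exp(-\delta|\bx|)$ is a
supersolution. Since $\phi\to0$ at infinity, the maximum principle gives
$|\phi|\lesssim\exp(-\delta|\bx|)$. By interpolation all derivatives of
$\phi$ decay exponentially. The same follows for $\eta=h-1$ and
$\bu=ce_1+\nabla^\perp\psi/h$.

The flow is subcritical by construction. The anomaly $\rho/h$ has compact
support. It is uniformly close to $-\FF_z^0(\cdot,\psi_0)$, so it is not
identically zero. It takes both signs because $\int\rho=0$.
\end{proof}

By the symmetries noted in the introduction, this proves existence for
all $f\ne0$ and $0<|c|<1$. For $c=0$ there are the classical circular
vortices
\[
\bu=g(|\bx|)\frac{\bx^\perp}{|\bx|},\qquad
\eta=-\int_{|\bx|}^\infty\Big(\frac{g(r)^2}r+fg(r)\Big)\dd r,
\]
with any small nonzero $g\in C_c^\infty(0,\infty)$.

\section{Critical and supercritical speeds}\label{s-non}

The following proposition completes the proof of Theorem \ref{main-1}.

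\begin{proposition}
If $f\neq0$ and $|c|\ge1$, there is no solitary wave of speed $c$.
\end{proposition}
\begin{proof}
We may assume that $c\ge1$. Let $w=(\eta,u_1,u_2)$ be a solution of the
form \eqref{ansatz}, and put $m(a)=\sup_{x>a}|w|$. The function $m$ is
continuous and tends to zero as $a\to\infty$. It suffices to find
$\delta>0$ such that $m(a)<\delta$ implies $m(a)=0$, since then $m=0$
identically.

Let $c>1$ and $e=(h|\bu|^2+\eta^2)/2$. Conservation of energy reads
\[
-c\,e_x+\dv\big((\tfrac12|\bu|^2+\eta)h\bu\big)=0 .
\]
Hence
\[
\int_\R c\,e-(\tfrac12|\bu|^2+\eta)hu_1\ \dd y
\]
does not depend on $x$. It is integrable in $x$, so it is zero. Where
$|w|$ is small, the integrand is at least $(c-1)|w|^2/4$. This proves the
claim.

Let $c=1$ and $m(a)<1/2$. Follow a trajectory of $\bu-e_1$ backwards from
a point of $\{x>a\}$. It stays in this half-plane and goes to
$x=+\infty$. The potential vorticity is constant along it, and so
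$\zeta=f\eta$ for $x>a$. Add \eqref{rsw1} to the first component of
\eqref{rsw2}. Together with the second component and the relation
$\zeta=f\eta$, this gives for $x>a$
\[
(\partial_y-f)u_2=Q_1,\qquad
\partial_y\eta+fu_1=\partial_xu_2+Q_2,\qquad
\partial_yu_1+f\eta=\partial_xu_2 ,
\]
where $Q_1,Q_2$ are bilinear in $w$ and $\nabla w$. Every bounded $C^1$
function $g$ on $\R$ satisfies $\sup|g|\le|f|^{-1}\sup|g'\pm fg|$. We
apply this on vertical lines, first to $u_2$ and $\partial_xu_2$ and then
to $\eta\pm u_1$. Interpolating on the half-plane, we obtain
\[
m(a)\lesssim\norm w_{C^2(x>a)}^2
\lesssim m(a)^{3/2}\norm w_{C^8(\R^2)}^{1/2},
\]
with constants independent of $a$. So $m(a)=0$ whenever $m(a)$ is small.
\end{proof}

\end{document}
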